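# A short proof of gradient higher integrability for degenerate equations of porous medium type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gianazza and Schwarzacher proved that nonnegative weak solutions of degenerate equations of porous medium type satisfy $Du^{(m+1)/2}\in L^{2+\varepsilon}_{\rm loc}$. We give a short, self-contained proof. It rests on one lemma: if a solution is nearly constant on a suitably shaped space-time box and its gradient is small in mean, then the box can be partitioned into smaller boxes on which the solution is again nearly constant. This lemma replaces the construction of intrinsic cylinders, the Vitali covering and the reverse Hölder inequalities of earlier proofs. The argument also covers signed solutions and systems.

## 1. Introduction

### The theorem

Let $m>1$ and put
$$
\sigma=\frac{m+1}{2},\qquad \gamma=2-\frac2\sigma\in(0,2),\qquad \Phi(\xi)=|\xi|^{\sigma-1}\xi .
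$$
On an open set $\Omega\subset\mathbb R^n\times\mathbb R$ we consider
$$
u_t-\operatorname{div}A=f. \tag{1}
$$
The functions $u$ and $f$ take values in $\mathbb R^\ell$; the reader may take $\ell=1$. Throughout, $D$ is the spatial gradient and
$$
v=\Phi(u),\qquad h=|f|^{\sigma/m}.
$$
We call $u$ a *solution* if $v,Dv,h\in L^2_{\rm loc}(\Omega)$ and (1) holds in distributions, with a measurable field $A=A(x,t)$ such that
$$
A\cdot Du\ge\nu|Dv|^2,\qquad |A|\le L|u|^{\sigma-1}|Dv|\qquad\text{a.e.} \tag{2}
$$
Here $\nu,L>0$. As usual, $Du$ means $D\Phi(u)^{-1}Dv$ where $u\neq0$, and $0$ where $u=0$. The *data* are $n,\ell,m,\nu,L$.

A *box* $Q$ is the product of a half-open, axis-parallel cube in $\mathbb R^n$, of *side* $r$, and a half-open time interval, of *duration* $\tau$. The concentric box of side $sr$ and duration $s\tau$ is denoted by $sQ$. We write $\langle\phi\rangle_Q$ for the mean of $\phi$ over $Q$.

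**Theorem 1.** *There is $\varepsilon_0>0$, depending only on the data, with the following property. Let $2<p\le2+\varepsilon_0$, and let $u$ be a solution with $h\in L^p_{\rm loc}(\Omega)$. Then $v,Dv\in L^p_{\rm loc}(\Omega)$. Moreover, if $k>0$ and $Q$ is a box of side $r$ and duration $r^2k^{-\gamma}$ with $3Q\Subset\Omega$, then*
$$
\langle|Dv|^p\rangle_Q^{1/p}\le C_p\,\frac kr\Big(1+\frac{\langle|v|^2\rangle_{3Q}}{k^2}\Big)^{\sigma/2}+C_p\,r^{1/m}\langle h^p\rangle_{3Q}^{1/p}, \tag{3}
$$
*where $C_p$ depends only on the data and $p$.*

This contains the main theorem of Gianazza and Schwarzacher [GS, Theorem 1.1]. They take $\ell=1$, $u\ge0$, $0\le f\in L^{(m+1)/(m-1)}_{\rm loc}$, and $A=\mathbf A(x,t,u,Du)$ with
$$
A\cdot Du\ge\nu m\,u^{m-1}|Du|^2,\qquad |A|\le Lm\,u^{m-1}|Du|.
$$
These conditions are (2) with constants $\nu m/\sigma^2$ and $Lm/\sigma$. Their assumption on $f$ says that $h\in L_{\rm loc}^{2+2/(m-1)}$. So Theorem 1 gives their conclusion on $\Omega=E\times(0,T)$:
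$$
u^{\frac{m+1}2}\in L^{2+\varepsilon}_{\rm loc}\big(0,T;W^{1,2+\varepsilon}_{\rm loc}(E)\big)\qquad\text{for }0<\varepsilon\le\min\Big\{\varepsilon_0,\frac2{m-1}\Big\}.
$$
Estimate (3) covers both geometries treated quantitatively in [GS]: sub-intrinsic boxes, where $\langle|v|^2\rangle_{3Q}\le Ck^2$, and standard parabolic boxes, where $k=1$.

### Earlier proofs

Higher integrability is due to Giaquinta and Struwe [GSt] for uniformly parabolic systems, and to Kinnunen and Lewis [KL1] for the parabolic $p$-Laplacian. The porous medium case was settled in [GS], using the expansion of positivity and a construction of cylinders from [S].

The simplest earlier method I know is that of Bögelein, Duzaar, Korte and Scheven [BDKS]. They treat systems, with the theorem formulated for $D(|u|^{m-1}u)$ and a source in divergence form, and they avoid the expansion of positivity. Both [GS] and [BDKS] take four steps:

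1. Construct, at every point, a nested family of sub-intrinsic cylinders adapted to $u$.
2. Compare cylinders with different centres, to obtain a Vitali covering lemma.
3. Prove reverse Hölder inequalities in a degenerate and in a non-degenerate regime.
4. Show that every stopping cylinder can be handled by one of these regimes.

Later work on other exponents, on the boundary and on doubly nonlinear systems keeps this scheme [BDS, MSSS, MSS, BDGL]. Those extensions, and the solution class of [BDKS], are not treated here.

### What is new

The contribution is the proof, which uses none of the four steps. We fix a gradient level $\mu$ and use only boxes on which $v$ is within $\mu r$ of a constant $b$ in mean square, and whose duration is about $r^2(|b|+\mu r)^{-\gamma}$. This one formula serves both regimes.

On such a box the energy estimate bounds the mean of $|Dv|^2$ by $C\mu^2$, up to the source term. If the mean of $|Dv|$ is much smaller than $\mu$, the box splits into smaller boxes of the same kind (Lemma 3). We keep splitting until that mean is no longer small. The resulting boxes are disjoint by construction, and the strong maximal function bounds their total measure whatever their shapes. Neighbouring boxes are therefore never compared.

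Several ingredients are classical. Intrinsic scaling goes back to DiBenedetto and Friedman [DF], and level-dependent geometry is central in [KL1]. The lemma is an excess-decay step in the spirit of Campanato. It uses weighted spatial means as in [GSt], and a change of means related to [DKS, Lemma 6.2]. The strong maximal function appears in parabolic Lipschitz truncation [KL2] and, for the source term, in [GS]. The last step is Gehring's level-set argument [Ge], arranged as hole-filling [W].

## 2. Preliminaries

Constants $C$, and those implicit in $\approx$, depend only on the data. Constants $C_p$ may also depend on $p$. We write $P=K\times I$ for the box of side and duration $1$ centred at the origin.

**An algebraic inequality.** For $\xi,c\in\mathbb R^\ell$,
$$
|\Phi(\xi)-\Phi(c)|\approx(|\xi|+|c|)^{\sigma-1}|\xi-c|\approx|c|^{\sigma-1}|\xi-c|+|\xi-c|^\sigma. \tag{4}
$$
To see this, integrate $D\Phi$ along the segment from $c$ to $\xi$. The matrix $D\Phi(z)$ is symmetric, with eigenvalues between $|z|^{\sigma-1}$ and $\sigma|z|^{\sigma-1}$.

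**The strong maximal function.** Let $M\phi(z)=\sup\langle|\phi|\rangle_R$, the supremum being over all boxes $R\ni z$. It is dominated by the composition of the Hardy–Littlewood maximal operators in $x$ and in $t$. Hence $M$ is bounded on $L^s(\mathbb R^{n+1})$ for $s>1$. The usual density argument then shows that, for $\phi\in L^2$ and a.e. $z$,
$$
\langle\phi\rangle_R\to\phi(z)\qquad\text{as }\operatorname{diam}R\to0,\ R\ni z. \tag{5}
$$

**A parabolic Sobolev inequality.** Put $q=2+\frac{2}{\sigma(n+1)}$. On each time slice, apply Hölder's inequality and the embedding $W^{1,2}(2K)\subset L^{2+2/n}(2K)$. Integration in time gives
$$
\int_{2P}|w|^q\le C\Big(\operatorname*{ess\,sup}_{t\in2I}\int_{2K}|w|^{2/\sigma}dx\Big)^{\frac1{n+1}}\int_{2P}\big(|w|^2+|Dw|^2\big). \tag{6}
$$

**Scaling.** Let $Q$ have centre $(x_0,t_0)$, side $r$ and duration $\tau=\kappa r^2k^{-\gamma}$. Put
$$
\tilde u=k^{-1/\sigma}u,\qquad \tilde A=\tau r^{-1}k^{-1/\sigma}A,\qquad \tilde f=\tau k^{-1/\sigma}f,
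$$
with the right-hand sides evaluated at $(x_0+rx,\,t_0+\tau t)$. Then $Q$ becomes $P$, and $\tilde u$ is a solution with constants $\kappa\nu$ and $\kappa L$. Moreover,
$$
\tilde v=\frac vk,\qquad |D\tilde v|=\frac rk|Dv|,\qquad \tilde h=\kappa^{\sigma/m}r^{1/m}\,\frac rk\,h. \tag{7}
$$

**Lemma 2 (energy estimate).** *Let $u$ be a solution, $3P\Subset\Omega$, $c\in\mathbb R^\ell$ and $b=\Phi(c)$. Then*
$$
\operatorname*{ess\,sup}_{t\in2I}\int_{2K}|u-c|^2dx+\int_{2P}|Dv|^2\le C\int_{3P}\big(|u-c|^2+|v-b|^2+h^2\big).
$$

*Proof.* Let $0\le\zeta\le1$ be smooth, equal to $1$ on $2P$, and supported in the interior of $3P$. Test (1) with $(u-c)\zeta^2$; this standard step is justified in the Appendix. By (2),
$$
\operatorname*{ess\,sup}_t\int\zeta^2|u-c|^2dx+\int\zeta^2|Dv|^2\le C\int_{3P}\big(|u-c|^2+\zeta|A||u-c|+|f||u-c|\big).
$$
By (2), (4) and Young's inequality,
$$
|A||u-c|\le C|Dv||v-b|,\qquad |f||u-c|\le h^2+|u-c|^{2\sigma}\le h^2+C|v-b|^2 .
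$$
Apply Young's inequality to $\zeta|Dv||v-b|$ and absorb the gradient term. ∎

## 3. Flat boxes

By scaling with $\kappa=1$, it suffices to prove Theorem 1 for $Q=P$. So assume from now on that $3P\Subset\Omega$ and $h\in L^p(3P)$, with $p>2$. On $3P$ define
$$
H=\big(M(h^2\mathbf 1_{3P})\big)^{1/2},\qquad g=|Dv|+H,
$$
and set both functions equal to zero elsewhere. Then $g\in L^2$, and
$$
\int H^p\le C_p\int_{3P}h^p,\qquad \langle h^2\rangle_R^{1/2}\le\inf_RH\quad\text{for every box }R\subset3P. \tag{8}
$$

**Definition.** Let $\mu>0$. A box $Q$ of side $r$ and duration $\tau$, with $3Q\subset3P$, is *$\mu$-flat* if there is $b\in\mathbb R^\ell$ such that
$$
\langle|v-b|^2\rangle_{3Q}\le(\mu r)^2\qquad\text{and}\qquad \frac12\le\frac{\tau}{r^2}\,(|b|+\mu r)^\gamma\le1. \tag{9}
$$

**Lemma 3.** *There are $\delta\in(0,1)$ and $C$, depending only on the data, such that every $\mu$-flat box $Q$ has the following properties.*

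*(a)* $\displaystyle\int_Qg^2\le C\int_Q(\mu^2+H^2)$.

*(b) If $\langle g\rangle_{3Q}\le\delta\mu$, then $Q$ can be partitioned into finitely many $\mu$-flat boxes $Q'$, each with at most half the side and half the duration of $Q$. In particular, $3Q'\subset2Q$.*

*Proof.* **Step 1: the energy.** Rescale $Q$ to $P$ with $k=|b|+\mu r$, so that $\frac12\le\kappa\le1$. In Steps 1–3 we drop the tildes and write $b,\mu$ for $b/k,\ \mu r/k$. Thus
$$
|b|+\mu=1,\qquad \langle|v-b|^2\rangle_{3P}\le\mu^2 .
$$
By (7), the rescaling leaves $|Dv|/\mu$ unchanged. It does not increase $h/\mu$, because $r\le1$.

Let $c=\Phi^{-1}(b)$, so that $|b|\le|c|\le1$. Wherever $|u-c|\ge\mu$, we have $|u|+|c|\ge\max\{|b|,\mu\}\ge\frac12$. Hence (4) gives $|u-c|\le\mu+C|v-b|$ everywhere. Lemma 2 now yields
$$
\operatorname*{ess\,sup}_{t\in2I}\int_{2K}|u-c|^2dx+\int_{2P}|Dv|^2\le C\big(\mu^2+\langle h^2\rangle_{3P}\big). \tag{10}
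$$
Scaling back and using (8) with $R=3Q$ proves (a).

Now assume the hypothesis of (b), with $\delta\in(0,1)$ to be chosen last. No constant $C$ below depends on $\delta$. By (8), the rescaled functions satisfy
$$
\langle|Dv|\rangle_{3P}\le\delta\mu,\qquad \langle h^2\rangle_{3P}\le(\delta\mu)^2 . \tag{11}
$$
In particular, the right-hand side of (10) is at most $C\mu^2$.

**Step 2: a bound in $L^q$.** Let $w=(v-b)/\mu$. Since $|c|\le1$ and $\mu\le1$, (4) gives $|w|\le C(1+|u-c|/\mu)^\sigma$. By (10), both factors on the right of (6) are therefore bounded by $C$. Hence
$$
\|v-b\|_{L^q(2P)}\le C\mu. \tag{12}
$$

**Step 3: smallness in $L^1$.** We have $\|v\|_{L^2(2P)}\le C$ and $\|Dv\|_{L^2(2P)}\le C\mu$. So (2), Hölder's inequality and (11) give
$$
\int_{2P}|A|\le L\Big(\int_{2P}|v||Dv|\Big)^{1-1/\sigma}\Big(\int_{2P}|Dv|\Big)^{1/\sigma}\le C\delta^{1/\sigma}\mu .
$$
Since $|f|=h^{m/\sigma}$ and $1<m/\sigma<2$, also $\int_{2P}|f|\le C(\delta\mu)^{m/\sigma}\le C\delta\mu$.

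Fix a smooth function $\eta\ge0$, supported in the interior of $2K$, with $\int\eta=1$. Put $a(t)=\int u(x,t)\eta(x)\,dx$. By (1), $a$ has an absolutely continuous representative, with
$$
|a'(t)|\le C\int_{2K}(|A|+|f|)\,dx.
$$
By (10), $|a|\le C$ on $2I$. As $\Phi$ is Lipschitz on bounded sets, the constant $b'=\Phi(a(0))$ satisfies
$$
|\Phi(a(t))-b'|\le C\delta^{1/\sigma}\mu\qquad(t\in2I).
$$

Let $\bar v(t)$ be the mean of $v(\cdot,t)$ over $2K$. By (4), the function $\xi\mapsto|\Phi(\xi)-\bar v(t)|$ is comparable to a convex function. Jensen's inequality therefore gives
$$
|\Phi(a(t))-\bar v(t)|\le C\int|v-\bar v(t)|\,\eta\,dx.
$$
With Poincaré's inequality, this yields $\int_{2K}|v-\Phi(a(t))|\,dx\le C\int_{2K}|Dv|\,dx$ for a.e. $t$. Integrating in time and using (11), we obtain
$$
\|v-b'\|_{L^1(2P)}\le C\delta^{1/\sigma}\mu. \tag{13}
$$

From (12) and (13) we get $|b-b'|\le C\mu$, and hence $\|v-b'\|_{L^q(2P)}\le C\mu$. Since $1<2<q$, interpolation with (13) gives $\|v-b'\|_{L^2(2P)}^2\le C\delta^\alpha\mu^2$ for some $\alpha=\alpha(n,m)>0$.

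**Step 4: the partition.** We return to the original variables. We have found $b'$ with
$$
|b'-b|\le C\mu r,\qquad \langle|v-b'|^2\rangle_{2Q}\le C\delta^\alpha(\mu r)^2. \tag{14}
$$
For an integer $N\ge2$ put
$$
r'=r/N,\qquad k'=|b'|+\mu r',\qquad \tau_*=(r')^2(k')^{-\gamma}.
$$
By (14), $|b'|+\mu r\approx k$, so $k/(CN)\le k'\le Ck$. Since $\tau/\tau_*=\kappa N^2(k'/k)^\gamma$,
$$
C^{-1}N^{2-\gamma}\le\tau/\tau_*\le CN^2,
$$
with $C$ independent of $N$. As $\gamma<2$, we can fix $N$, depending only on the data, so that the left-hand side is at least $2$.

Cut each spatial edge of $Q$ into $N$ equal parts, and its time interval into $\lceil\tau/\tau_*\rceil\ge2$ equal parts. Each resulting box $Q'$ has side $r'$ and duration in $[\tau_*/2,\tau_*]$. So it satisfies the second condition in (9) with the constant $b'$. Also $3Q'\subset2Q$ and $|Q|\le CN^{n+2}|Q'|$, so (14) gives
$$
\langle|v-b'|^2\rangle_{3Q'}\le CN^{n+4}\delta^\alpha(\mu r')^2 .
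$$
Choose $\delta$ so that $CN^{n+4}\delta^\alpha\le1$. Then every $Q'$ is $\mu$-flat. ∎

## 4. Proof of Theorem 1

Put
$$
\lambda_0=\big(1+\langle|v|^2\rangle_{3P}\big)^{\sigma/2},\qquad \beta=1+\frac{\sigma(n+2)}2,\qquad P_j=(1+2^{-j})P .
$$

**Lemma 4.** *There is $C_1$, depending only on the data, such that for all integers $j\ge1$ and all $\lambda\ge16^{\beta j}\lambda_0$,*
$$
\int_{P_{j+1}\cap\{g>2\lambda\}}g^2\le C_1\lambda^{1/2}\int_{P_j\cap\{g>\lambda\}}g^{3/2}+C_1\int_{\{H>\lambda\}}H^2 .
$$

*Proof.* Let $\mu=2\lambda/\delta$, $r=16^{-j}$ and $\tau=r^2(\mu r)^{-\gamma}$. Then $\mu r\ge\lambda_0r^{-\sigma(n+2)/2}\ge1$. Hence $\tau\le r$ and
$$
r^n\tau(\mu r)^2=r^{n+2}(\mu r)^{2/\sigma}\ge\langle|v|^2\rangle_{3P}.
$$
Tile $\mathbb R^{n+1}$ by boxes of side $r$ and duration $\tau$, and keep those that meet $P_{j+1}$. Each such box $Q$ has $3Q\subset P_j$, because $2r\le2^{-j-2}$. It is $\mu$-flat with $b=0$, because
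$$
\langle|v|^2\rangle_{3Q}\le(r^n\tau)^{-1}\langle|v|^2\rangle_{3P}\le(\mu r)^2 .
$$

Apply the following rule to each of these boxes. If $\langle g\rangle_{3Q}>2\lambda=\delta\mu$, stop. Otherwise partition $Q$ by Lemma 3(b), and apply the rule to each piece. The stopped boxes form a countable disjoint family of $\mu$-flat boxes with $3Q\subset P_j$. Let $U$ be their union.

Every point of $P_{j+1}\setminus U$ lies in boxes $Q$ of arbitrarily small diameter with $\langle g\rangle_{3Q}\le2\lambda$. By (5), $g\le2\lambda$ a.e. on $P_{j+1}\setminus U$. Summing Lemma 3(a) over the stopped boxes therefore gives
$$
\int_{P_{j+1}\cap\{g>2\lambda\}}g^2\le C\int_U(\mu^2+H^2)\le C\lambda^2|U|+C\int_{\{H>\lambda\}}H^2 .
$$
Let $g_1=g\,\mathbf 1_{P_j\cap\{g>\lambda\}}$. On $P_j$ we have $g\le g_1+\lambda$, so every stopped box has $\langle g_1\rangle_{3Q}>\lambda$. Thus $U\subset\{Mg_1>\lambda\}$. Since $M$ is bounded on $L^{3/2}$, we get $|U|\le C\lambda^{-3/2}\int g_1^{3/2}$. ∎

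*Proof of Theorem 1.* Let $\Lambda=\max\{16^\beta,4C_1^2\}$. For $j\ge1$ put
$$
\lambda_j=\Lambda^j\lambda_0,\qquad S_j=P_j\cap\{g>\lambda_j\},\qquad E_j=\int_{S_j}g^2,\qquad F_j=\int_{\{H>\lambda_j\}}H^2 .
$$
The sets $S_j$ decrease, and each $E_j$ is finite. The function $\lambda_j^{1/2}g^{3/2}$ is at most $g^2$ on $S_j$, and at most $\Lambda^{-1/2}g^2$ on $S_{j+1}$. So Lemma 4 with $\lambda=\lambda_j$ gives
$$
E_{j+1}\le C_1(E_j-E_{j+1})+\tfrac12E_{j+1}+C_1F_j ,
$$
that is,
$$
E_{j+1}\le\vartheta\,(E_j+F_j),\qquad \vartheta=\frac{C_1}{C_1+1/2}<1. \tag{15}
$$
Fix $\varepsilon_0\in(0,q-2]$ with $\Lambda^{\varepsilon_0}\vartheta<1$. This choice depends only on the data.

Let $\varepsilon=p-2\le\varepsilon_0$. Multiply (15) by $\lambda_{j+1}^\varepsilon$, sum over $1\le j\le J$, absorb the terms with $E_2,\dots,E_J$ on the left, and let $J\to\infty$. We obtain
$$
\sum_{j\ge1}\lambda_j^\varepsilon E_j\le C\lambda_0^\varepsilon E_1+C\sum_{j\ge1}\lambda_j^\varepsilon F_j\le C\lambda_0^\varepsilon\int_{2P}g^2+C_p\int H^p .
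$$
The last step uses the geometric sum $\sum_{j:\,\lambda_j<H}\lambda_j^\varepsilon\le C_pH^\varepsilon$.

Lemma 2 with $c=0$, together with $|u|^2\le1+|v|^2$ and (8), gives $\int_{2P}g^2\le C\lambda_0^2+C\int H^2$. Also $\lambda_0^\varepsilon H^2\le\lambda_0^p+H^p$. Splitting $P$ according to the level of $g$, and using (8), we conclude that
$$
\int_Pg^p\le\lambda_1^p+\sum_{j\ge1}\lambda_{j+1}^\varepsilon E_j\le C_p\lambda_0^p+C_p\int_{3P}h^p .
$$
This proves (3) for $Q=P$, and (7) gives (3) in general.

Finally, Lemma 2 with $c=0$ and (6) with $w=v$ show that $v\in L^q(2P)\subset L^p(2P)$. Every point of $\Omega$ is the centre of a box $Q$ with $3Q\Subset\Omega$. Hence $v,Dv\in L^p_{\rm loc}(\Omega)$. ∎

## Appendix. Testing with the solution

Only $v$ is assumed to have a weak gradient, so we justify the test function in Lemma 2. It suffices to prove the distributional identity
$$
\tfrac12\partial_t|u-c|^2-\operatorname{div}\big((u-c)\cdot A\big)+A\cdot Du=f\cdot(u-c). \tag{16}
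$$
One then tests (16) with $\zeta^2$ times a cut-off in time.

Let the subscript $\rho$ denote convolution in $x$ with a standard mollifier supported in $B_\rho$. Locally, $u\in L^{m+1}$ and $A,f\in L^{(m+1)/m}$, by (2) and Hölder's inequality. Since $\partial_tu_\rho=\operatorname{div}A_\rho+f_\rho$, the product rule gives (16) for $u_\rho,A_\rho,f_\rho$. By Hölder's inequality, all terms except $A_\rho\cdot Du_\rho$ pass to the limit as $\rho\to0$. We show that $A_\rho\cdot Du_\rho\to A\cdot Du$ in $L^1_{\rm loc}$.

*Domination.* Fix $(x,t)$, and let $\langle\cdot\rangle$ denote the mean over $B_\rho(x)$ at time $t$. Put
$$
G=\langle|Dv|^2\rangle^{1/2},\qquad e=\Phi^{-1}(\langle v\rangle),\qquad \omega=\langle|u-e|^{2\sigma}\rangle^{1/(2\sigma)}.
$$
By (4) and Poincaré's inequality, $|e|^{\sigma-1}\langle|u-e|\rangle+\omega^\sigma\le C\rho G$. Moreover,
$$
|Du_\rho|\le C\rho^{-1}\langle|u-e|\rangle,\qquad |A_\rho|\le C\big(|e|^{\sigma-1}+\omega^{\sigma-1}\big)G.
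$$
Since $\langle|u-e|\rangle\le\omega$, it follows that $|A_\rho||Du_\rho|\le CG^2$. As $\rho\to0$, we have $G^2\to|Dv|^2$ a.e. and in $L^1_{\rm loc}$. By the generalized dominated convergence theorem, it remains to prove convergence a.e.

*Pointwise convergence.* At a.e. point of $\{u=0\}$ we have $Dv=0$, so the bound above gives $A_\rho\cdot Du_\rho\to0$.

At a.e. point of $\{u\ne0\}$ we have $A_\rho\to A$. Also, the quotients
$$
y\mapsto\rho^{-1}\big(v(x+\rho y,t)-v(x,t)\big)
$$
converge in $L^1(B_1)$ to $Dv(x,t)y$; this is the a.e. $L^1$-differentiability of Sobolev functions [EG, §6.1]. The map $\Phi^{-1}$ is differentiable at $v(x,t)\neq0$, so the corresponding quotients of $u$ converge in measure to $Du(x,t)y$. By (4), they are bounded in modulus by $C|u(x,t)|^{1-\sigma}$ times those of $v$. Hence they converge in $L^1(B_1)$. Integrating against the gradient of the mollifier gives $Du_\rho(x,t)\to Du(x,t)$. This proves (16). ∎
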